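\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\title{A faster rate in Schur's problem on means of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_n$ be the mean of the zeros of an integer polynomial of degree $n$ that has simple zeros in the closed unit disk and bounded leading coefficient. Pritsker proved that $s_n=O(\sqrt{\log n/n})$. We show that $s_n=O(\sqrt{\log n/(n\log\log n)})$. We also lower the order of the error in his discrepancy theorem for all integer polynomials with simple zeros and small Mahler measure. The best possible rate would be $1/\sqrt n$. We obtain it for the polynomials that avoid a set of irreducible factors with $O(\log^2X)$ members of degree at most $X$, but not in general.
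\end{abstract}

\section{Schur's problem and the rate of equidistribution}

Let $D$ be the closed unit disk and let $M\ge1$. Schur's class $\Z_n^1(D,M)$ consists of the polynomials $P_n(z)=a_n\prod_{k=1}^n(z-\alpha_k)$ with integer coefficients whose zeros are distinct and lie in $D$, and for which $1\le|a_n|\le M$. Put $s_n:=\frac1n\sum_{k=1}^n\alpha_k$. Schur \cite[\S8]{Sch} found the bound $1-\sqrt e/2$ for $\limsup|s_n|$ in this class. Pritsker \cite{Pr1} proved that $s_n\to0$, and more precisely that
\begin{equation}\label{old1}
|s_n|\le8\sqrt{\frac{\log n}{n}},\qquad n\ge\max(M,55).
\end{equation}
He asked in \cite[\S3]{Pr2} whether such rates can be improved. We show that they can, both for the means and for the discrepancy estimate behind \eqref{old1}.

To state that estimate, let $\mu_\T$ be the normalized arclength on the unit circle $\T$, and let $M(P_n):=|a_n|\prod_{k=1}^n\max(1,|\alpha_k|)$ be the Mahler measure. Consider a function $f:\C\to\R$ with Lipschitz constant $A$ and support in $\{|z|\le R\}$. According to \cite{Pr1}, every integer polynomial $P_n$ with simple zeros satisfies
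\begin{equation}\label{old2}
\left|\frac1n\sum_{k=1}^nf(\alpha_k)-\int f\,d\mu_\T\right|\le A(2R+1)\sqrt{\frac{\log\max(n,M(P_n))}{n}},\qquad n\ge55.
\end{equation}
Inequalities of this type go back to Erd\H{o}s and Tur\'an \cite{ET} and Mignotte \cite{Mi}. They quantify Bilu's theorem \cite{Bi}, and other versions are due to Petsche \cite{Pe}, Favre and Rivera-Letelier \cite{FR}, Baker and Masser \cite{BM}, and Carneiro and Das \cite{CD}. For a Galois orbit of degree $n$ and height $h$, the strongest of these bounds have order $\sqrt{h+(\log n)/n}$. The term $(\log n)/n$ dominates when the Mahler measure is small, and to our knowledge its order has not been lowered before.

\begin{theorem}\label{main}
Fix $0<\delta<1$, and let $f$ be as above. Let $P_n(z)=a_n\prod_{k=1}^n(z-\alpha_k)$ have integer coefficients and simple zeros. Suppose that $M(P_n)\le M$, where $M\ge2$ and $\log M\le(\log n)^{1-\delta}$. Then
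\begin{equation}\label{new}
\left|\frac1n\sum_{k=1}^nf(\alpha_k)-\int f\,d\mu_\T\right|\le C(\delta)A(R+1)\sqrt{\frac{\log n}{nG}},\qquad n\ge n_0(\delta),
\end{equation}
where one may take

{\rm(i)} $G=\log\log\log n$ in all cases;

{\rm(ii)} $G=\log\log n/\log\log\log n$ if $P_n$ is irreducible;

{\rm(iii)} $G=\log\log n/\log\log(2M)$ if all zeros of $P_n$ lie in $D$.
\end{theorem}

\begin{corollary}\label{means}
There is an absolute constant $C$ such that for every $M\ge2$ and $P_n\in\Z_n^1(D,M)$,
\[
|s_n|\le C\sqrt{\log\log(2M)}\,\sqrt{\frac{\log n}{n\log\log n}},\qquad n\ge n_0(M).
\]
\end{corollary}

The logarithm in \eqref{old2} is the self-energy of the zeros, which appears when one uses the integrality of the discriminant. We reduce it by distributing the mass of each zero $\alpha$ among many points $\zeta\alpha$, where $\zeta$ is a root of unity. This can be done without changing the first few power sums, and the new points have the same height as $\alpha$. The masses come from Selberg's sieve. The idea of bringing in auxiliary points of controlled height is familiar from the work of Dobrowolski \cite{Do}, who used powers of $\alpha$.

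We next ask for the true order of $s_n$. The examples in \cite[\S2.2]{Pr3} have $|s_n|\ge c/\sqrt{n\log n}$. For monic polynomials the answer is as follows.

\begin{theorem}\label{monic}
The maximum of $|s_n|$ over $\Z_n^1(D,1)$ is $(1+o(1))/\sqrt n$ as $n\to\infty$.
\end{theorem}

It is therefore natural to conjecture that $s_n=O(1/\sqrt n)$ in $\Z_n^1(D,M)$ for each fixed $M$. We have not been able to prove this: our method only allows roots of unity whose order is at most a power of $\log n$. We can show, however, that any failure of the conjecture comes from a very thin set of irreducible factors.

\begin{theorem}\label{sparse}
There is a set $\cE$ of irreducible integer polynomials with all zeros on $\T$, containing $O(\log^2X)$ polynomials of degree at most $X$ for $X\ge2$, with the following property. If $M\ge1$ and $P_n\in\Z_n^1(D,M)$ has no factor in $\cE$, then
\[
|s_n|\le\frac{1+o(1)+4\sqrt{\log M}}{\sqrt n},
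\]
where the term $o(1)$ depends only on $n$.
\end{theorem}

The set $\cE$ is the same for all $M$. In particular, the rate $1/\sqrt n$ holds for all irreducible members of $\Z_n^1(D,M)$, except for $O(\log^2X)$ degrees $n\le X$.

\section{Proofs}

Constants implied by $\ll$ and $O$ depend at most on $\delta$. We write $\mu(q)$ and $\varphi(q)$ for the functions of M\"obius and Euler, $\log_2$ for the logarithm to base $2$, and $U_m$ for the group of $m$th roots of unity. Irreducible polynomials are taken primitive, with positive leading coefficient. If $x$ is a zero of an irreducible $Q$, its height is $h(x)=\log M(Q)/\deg Q$. Recall that $h(\zeta x)=h(x)$ for every root of unity $\zeta$.

For $x\ne0$ put $\tilde x:=x/\max(1,|x|)^2\in D$, and for a finite set $Z\subset\C^*$ put $S_k(Z):=\sum_{x\in Z}\tilde x^k$. A \emph{weight} is a finitely supported function $\lambda:\Qb^*\to[0,\infty)$ that is constant on Galois orbits. We set
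\[
\hat\lambda(k):=\sum_x\lambda(x)\tilde x^k,\qquad h(\lambda):=\sum_x\lambda(x)h(x),
\]
and use the $\ell^1$ and $\ell^2$ norms of $\lambda$. The first lemma is a weighted form of the energy estimate used in \cite{FR,Pr1}.

\begin{lemma}\label{energy}
For every weight $\lambda$ and $0<\rho<1$,
\begin{equation}\label{en1}
\sum_{k=1}^\infty\frac{\rho^k}{k}|\hat\lambda(k)|^2\le\|\lambda\|_2^2\log\frac1{1-\rho}+\frac12\|\lambda\|_1^2\log\frac1\rho+2\|\lambda\|_1h(\lambda).
\end{equation}
In particular, for $n\ge2$,
\begin{equation}\label{en2}
\sum_{k\le n}\frac{|\hat\lambda(k)|^2}{k}\ll\|\lambda\|_2^2\log n+\frac{\|\lambda\|_1^2}{n}+\|\lambda\|_1h(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{en1} equals $-\sum_{x,y}\lambda(x)\lambda(y)\log|1-\rho\tilde x\overline{\tilde y}|$. The terms with $x=y$ contribute at most the first term on the right. For $w\in D$ we have $|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\ge0$. Also
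\[
|1-\tilde x\overline{\tilde y}|\ge d(x,y):=\frac{|x-y|}{\max(1,|x|)\max(1,|y|)}.
\]
Indeed, equality holds if exactly one of $x,y$ lies in $D$, and otherwise $d(x,y)=|\tilde x-\tilde y|\le|1-\tilde x\overline{\tilde y}|$. It remains to show that
\[
-\sum_{x\ne y}\lambda(x)\lambda(y)\log d(x,y)\le2\|\lambda\|_1h(\lambda).
\]
Let $x\neq y$ run over the zeros of irreducible polynomials $Q$ and $Q'$, of degrees $m$ and $m'$. The product of the $d(x,y)$ is $|{\rm Res}(Q,Q')|\,M(Q)^{-m'}M(Q')^{-m}$ if $Q\ne Q'$, and $|{\rm disc}\,Q|\,M(Q)^{2-2m}$ if $Q=Q'$. In both cases it is at least $M(Q)^{-m'}M(Q')^{-m}$. Taking logarithms and summing over $Q,Q'$ with the weights gives \eqref{en1}. For \eqref{en2}, take $\rho=e^{-1/n}$.
\end{proof}

In the next two lemmas $P_n$ and $M$ are as in Theorem \ref{main}, $n$ is large in terms of $\delta$, and $K$ is an integer with $1\le K\le2\log\log n$. For an irreducible $Q\ne z$, let $e(Q)$ be the largest $e$ such that $Q\in\Z[z^e]$. Let $Z=Z_K$ be the set of zeros of the non-cyclotomic irreducible factors $Q\ne z$ of $P_n$ with $e(Q)\le K$. Then $\#Z\le n$ and $\sum_{x\in Z}h(x)\le\log M$.

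We must control the coincidences among the points $\zeta x$, $x\in Z$. For a finite set $B$ of primes, let $U(B)$ be the group of roots of unity whose order has no prime factor in $B$. We say that $B$ \emph{separates} $Z$ if no coset of $U(B)$ contains two points of $Z$. We use the theorem of Amoroso and Zannier \cite{AZ}: if $x\in\Qb^*$ is not a root of unity and $m=[\Q^{\rm ab}(x):\Q^{\rm ab}]$, where $\Q^{\rm ab}$ is the maximal abelian extension of $\Q$, then
\begin{equation}\label{AZ}
h(x)\ge\frac{c_0}{m}\left(\frac{\log\log5m}{\log2m}\right)^{13}
\end{equation}
with an absolute constant $c_0>0$. It is not needed for case (iii) of Theorem \ref{main}.

\begin{lemma}\label{cosets}
{\rm(a)} Each coset of the group of all roots of unity contains at most $(\log n)^{15}$ points of $Z$.

{\rm(b)} If $P_n$ is irreducible, then some set of at most $22\log\log n$ primes separates $Z$.

{\rm(c)} If all zeros of $P_n$ lie in $D$, then some set of at most $2K(\log_2M)^2$ primes separates $Z$.
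\end{lemma}

\begin{proof}
Let $x\in Z$ have minimal polynomial $Q$. Suppose that an automorphism $\sigma$ of $\Qb$ fixes a root of unity $\zeta$ of order $m$, and that $\sigma x=\zeta x$. Then $Q(\zeta^jx)=0$ for all $j$. Writing $Q(z)=\sum_{0\le i<m}z^iQ_i(z^m)$ and summing over $j$ modulo $m$, we get $Q_0(x^m)=0$. The polynomial $Q_0(z^m)$ has degree at most $\deg Q$ and the same nonzero constant term as $Q$, so it equals $Q$. Hence $m$ divides $e(Q)$. This proves the following fact.

\smallskip
$(*)$ \emph{If a subgroup of ${\rm Gal}(\Qb/\Q)$ fixes every element of $U(B)$, then each of its orbits in $Z$ meets each coset of $U(B)$ in at most $K$ points.}
\smallskip

(a) By \eqref{AZ}, the heights of the points in an orbit of ${\rm Gal}(\Qb/\Q^{\rm ab})$ in $Z$ have sum $\gg(\log2n)^{-13}$. So there are $O(\log M\,(\log2n)^{13})$ orbits. Now apply $(*)$ with $B=\emptyset$.

(b) The Galois group is transitive on $Z$, so for each $B$ the sets $Z\cap xU(B)$, $x\in Z$, have a common size. If one of them contains two points $x\ne x'$, add to $B$ a prime dividing the order of $x/x'$. The common size is then replaced by a proper divisor. Starting from $B=\emptyset$, by (a) we need at most $\log_2((\log n)^{15})\le22\log\log n$ steps.

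(c) Let $B_0$ be the set of primes dividing $a_n$, and let $x\in Z$. By Kronecker's theorem, $x$ is not an algebraic integer. Thus $v(x)<0$ for some valuation $v$ of $\Qb$ above a prime $p$, normalized by $v(p)=1$. Gauss's lemma gives
\[
\sum_{v(\alpha_k)<0}-v(\alpha_k)\le v(a_n)\le\log_2M,
\]
and in particular $p\in B_0$. The inertia group of $v$ fixes $U(B_0)$ pointwise and permutes the zeros of negative valuation. The product over each orbit has integer valuation, so these zeros form at most $\log_2M$ orbits. They include all points of $Z\cap xU(B_0)$. By $(*)$, there are at most $K\log_2M$ such points.

Every minimal polynomial of a point of $Z$ has leading coefficient at least $2$, so $Z$ consists of at most $\log_2M$ Galois orbits. Choose one $x$ in each orbit. For every $x'\ne x$ in $Z\cap xU(B_0)$, add to $B_0$ a prime dividing the order of $x'/x$. Conjugation preserves these orders, so the resulting set separates $Z$. It has at most $\log_2M+K(\log_2M)^2$ elements.
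\end{proof}

\begin{lemma}\label{twist}
In each of the three cases of Theorem \ref{main},
\[
\sum_{k\le K}\frac{|S_k(Z)|^2}{k}\ll\frac{n\log n}{G}\,\log2K.
\]
\end{lemma}

\begin{proof}
Put $T:=(\log n)^{\delta/4}$. We construct a weight $\lambda$ such that
\begin{equation}\label{want1}
|\hat\lambda(k)|=|S_k(Z)|\quad(k\le K),\qquad\|\lambda\|_1\le2Tn,\qquad h(\lambda)\le2T\log M,
\end{equation}
and
\begin{equation}\label{want2}
\|\lambda\|_2^2\ll\frac nG\log2K.
\end{equation}
The lemma then follows from \eqref{en2}, because $T^2\log M\le(\log n)^{1-\delta/2}$ and $G\ll\log\log n$.

\smallskip
\emph{Cases {\rm(ii)} and {\rm(iii)}.} Let $B$ consist of the primes up to $K$ together with the separating set from Lemma \ref{cosets}. Let $\cQ$ be the set of squarefree $q\le T$ with no prime factor in $B$. We use a standard estimate from sieve theory, cf.\ \cite{LR}. The reciprocals of the integers with radical $q$ have sum $1/\varphi(q)$. Hence, by Mertens' theorem,
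\[
\log T\le\sum_{m\le T}\frac1m\le\prod_{p\in B}\Big(1-\frac1p\Big)^{-1}\sum_{q\in\cQ}\frac1{\varphi(q)}\ll\log(2+\#B)\sum_{q\in\cQ}\frac1{\varphi(q)}.
\]
Split $\cQ$ according to the sign of $\mu(q)$, and let $\cQ'$ be a part for which $H:=\sum_{q\in\cQ'}1/\varphi(q)$ is largest. Then $H\ge1/2$, since $1\in\cQ$. We have $\log(2+\#B)\ll\log\log\log n$ in case (ii), and $\log(2+\#B)\ll\log2K\cdot\log\log2M$ in case (iii). Thus $H\gg G/\log2K$ in both cases.

Consider the points $\zeta x$, where $x\in Z$ and $\zeta$ is a primitive $q$th root of unity with $q\in\cQ'$. They are distinct because $B$ separates $Z$. Define the weight
\[
\lambda(\zeta x):=\frac1{H\varphi(q)},
\]
with $\lambda=0$ elsewhere. Each $k\le K$ is coprime to $q$, so the sum of $\zeta^k$ over the primitive $q$th roots is $\mu(q)$. Hence $\hat\lambda(k)=\pm S_k(Z)$. The total mass attached to each $x$ is $\#\cQ'/H\le2T$, which gives the rest of \eqref{want1}. Finally $\|\lambda\|_2^2=\#Z/H$, and \eqref{want2} follows.

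\smallskip
\emph{Case {\rm(i)}.} Here we have no small separating set. We use roots of unity of prime order, and let the primes depend on $x$. Put $J:=\lceil\sqrt{\log\log n}\,\rceil$, and let $\cP$ be the set of primes in $(2^J,T]$. All of them exceed $K$, and
\[
L:=\sum_{p\in\cP}\frac1p=\frac12\log\log\log n+O(1).
\]
Divide $\cP$ into the blocks $\cP_j:=\cP\cap(2^j,2^{j+1}]$, $j\ge J$. For $p\in\cP$, let $V_p$ be the group generated by the $U_\ell$ with $\ell\in\cP$, $\ell\ge p$. Define $V_p'$ in the same way with $\ell>p$, so that $V_p=U_p\times V_p'$. For $x\in Z$ set
\[
\pi_p(x):=\frac{\#(Z\cap xV_p')}{\#(Z\cap xV_p)}.
\]
The product over $p$ telescopes, so Lemma \ref{cosets}(a) gives
\[
\prod_{p\in\cP}\pi_p(x)\ge(\log n)^{-15}\ge2^{-22J^2}.
\]
Call $p$ \emph{minor} for $x$ if $\pi_p(x)\le1/2$, and \emph{deep} for $x$ if $\pi_p(x)<p^{-1/2}$. Each $x$ has at most $22J^2$ minor primes and at most $44J$ deep primes. Let $\cP(x)$ be obtained from $\cP$ by deleting the minor primes for $x$ and every block that contains a deep prime for $x$. Since $\sum_{p\in\cP_j}1/p\ll1/j\le1/J$, we have
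\[
L(x):=\sum_{p\in\cP(x)}\frac1p\ge L-O(1)\ge\frac L2.
\]
Writing $\mathbf 1_y$ for the indicator function of the point $y$, define
\[
\lambda:=\sum_{x\in Z}\frac1{L(x)}\sum_{p\in\cP(x)}\frac1p\sum_{\zeta\in U_p\setminus\{1\}}\mathbf 1_{\zeta x}.
\]
This is a weight, because $\pi_p$ is constant on Galois orbits. For $k\le K$ we have $\sum_{\zeta\in U_p\setminus\{1\}}\zeta^k=-1$, so $\hat\lambda(k)=-S_k(Z)$. The mass attached to each $x$ is an average of numbers $p-1\le T$. Thus \eqref{want1} holds.

To prove \eqref{want2}, let $N_j(y)$ count the pairs $(x,p)$ with $x\in Z$, $p\in\cP(x)\cap\cP_j$ and $y/x\in U_p\setminus\{1\}$. Then
\begin{equation}\label{count}
\lambda(y)\le\frac2L\sum_j2^{-j}N_j(y),\qquad\sum_yN_j(y)\le n\sum_{p\in\cP_j}p.
\end{equation}
Suppose that two distinct pairs $(x,p)$ and $(x',p')$, with $p\le p'$, are counted by $N_j(y)$. Then $xV_p=x'V_p=yV_p$. If $p=p'$, then $xV_p'$ and $x'V_p'$ are different cosets, each containing more than half of $Z\cap xV_p$, which is impossible. So $p<p'$, and $x'V_p'=yV_p'\ne xV_p'$. This has two consequences.

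First, $\pi_p(x')\le1-\pi_p(x)<1/2$, so $p$ is minor for $x'$. Choosing $(x',p')$ with $p'$ as large as possible, we find that $N_j(y)\le1+22J^2$.

Second, $p$ is not deep for $x'$, since it lies in the same block as $p'\in\cP(x')$. Hence $yV_p'$ contains a proportion at least $p^{-1/2}$ of $Z\cap xV_p$. For a given pair $(x,p)$ the cosets $\zeta xV_p'$, $\zeta\in U_p$, are disjoint, so at most $\sqrt p$ points $y=\zeta x$ have this property. Therefore
\[
\#\{y:N_j(y)\ge2\}\le n\sum_{p\in\cP_j}\sqrt p\ll n2^{3j/2}.
\]

Write $N_j=I_j+E_j$ with $I_j:=\min(N_j,1)$. The last two paragraphs give
\[
\Big\|\sum_j2^{-j}E_j\Big\|_2\ll J^2\sqrt n\sum_{j\ge J}2^{-j/4}\ll\sqrt n.
\]
At each $y$, the sum $\sum_j2^{-j}I_j(y)$ is at most twice its largest term. Hence, by \eqref{count},
\[
\Big\|\sum_j2^{-j}I_j\Big\|_2^2\le4\sum_j4^{-j}\sum_yN_j(y)\le16nL.
\]
It follows that $\|\lambda\|_2^2\ll n/L$, which proves \eqref{want2}.
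\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the set of nonzero zeros of $P_n$. Let $Y_0$ consist of the roots of unity in $Y$, and put $Y_1:=Y\setminus Y_0$. We first show that
\begin{equation}\label{sob}
\sum_{k=1}^\infty\frac{|S_k(Y)|^2}{k^2}\ll\frac{n\log n}{G}.
\end{equation}
Let $K_0$ be the power of $2$ in $[\log\log n,2\log\log n)$. The zero set of a factor $Q$ is invariant under $U_{e(Q)}$, so it contributes nothing to $S_k$ when $1\le k<e(Q)$. Thus $S_k(Y_1)=S_k(Z_K)$ for $k\le K$. Applying Lemma \ref{twist} with $K=1,2,4,\dots,K_0$, we obtain
\[
\sum_{k\le K_0}\frac{|S_k(Y_1)|^2}{k^2}\le\sum_K\frac2K\sum_{K/2<k\le K}\frac{|S_k(Z_K)|^2}{k}\ll\frac{n\log n}{G}\sum_K\frac{\log2K}{K}\ll\frac{n\log n}{G}.
\]
There are $O(y)$ integers $m$ with $\varphi(m)\le y$, see \cite{Ba}. Hence $P_n$ has $O(\sqrt n)$ cyclotomic factors. The $m$th cyclotomic polynomial contributes a Ramanujan sum to $S_k$, of modulus at most $\gcd(m,k)\le k$. Therefore $\sum_{k\le K_0}|S_k(Y_0)|^2/k^2\ll nK_0$. Next, \eqref{en2} for the indicator function of $Y$ gives
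\[
\sum_{K_0<k\le n}\frac{|S_k(Y)|^2}{k^2}\ll\frac{n\log n}{K_0}.
\]
The terms with $k>n$ contribute at most $n$. Since $G\ll\log\log n$, this proves \eqref{sob}.

We now project the zeros to $\T$. The lowest nonzero coefficient of $P_n$ has modulus at least $1$, so
\begin{equation}\label{rad}
\sum_{x\in Y}\big|\log|x|\big|\le2\log M.
\end{equation}
Put $S_k^*:=\sum_{x\in Y}(x/|x|)^k$. Then $|S_k^*-S_k(Y)|\le\sum_{x\in Y}(1-|\tilde x|^k)\le\min(n,2k\log M)$. Splitting the sum at $k=n/\log M$, we get $\sum_k|S_k^*-S_k(Y)|^2/k^2\ll n\log M$. Thus \eqref{sob} also holds with $S_k^*$ in place of $S_k(Y)$.

The function $t\mapsto f(e^{it})$ has Lipschitz constant at most $A$. Its Fourier coefficients $c_k$ therefore satisfy $\sum_{k\in\Z}k^2|c_k|^2\le A^2$, and its Fourier series converges absolutely. By the Cauchy--Schwarz inequality,
\[
\left|\sum_{x\in Y}f\Big(\frac x{|x|}\Big)-\#Y\int f\,d\mu_\T\right|\le A\left(2\sum_{k=1}^\infty\frac{|S_k^*|^2}{k^2}\right)^{1/2}\ll A\sqrt{\frac{n\log n}{G}}.
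\]
Finally, $|f|\le AR$, so
\[
\big|f(x)-f(x/|x|)\big|\le A\min\big(\big||x|-1\big|,2R\big)\ll A(R+1)\big|\log|x|\big|.
\]
By \eqref{rad}, these differences have sum $O(A(R+1)\log M)$. A zero at the origin adds an error of at most $2AR$. Dividing by $n$ gives \eqref{new}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{means}]
The mean $s_n$ is real, and $M(P_n)=|a_n|\le M$. Apply Theorem \ref{main}(iii) with $\delta=1/2$ and $f(z)=\Re(z)\max(0,\min(1,2-|z|))$, for which $A\le3$ and $R=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monic}]
By Kronecker's theorem, the members of $\Z_n^1(D,1)$ are, up to sign, products of distinct cyclotomic polynomials $\Phi_m$ and possibly of $z$. The zeros of $\Phi_m$ have sum $\mu(m)$. If $m$ is odd and squarefree, then $\varphi(2m)=\varphi(m)$ and $\mu(2m)=-\mu(m)$. So, for either choice of sign, the degrees $d_1\le d_2\le\cdots$ of the $\Phi_m$ with $\mu(m)=\pm1$ are the values of $\varphi$ at the odd squarefree integers. Hence, for $\Re s>1$,
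\[
\sum_jd_j^{-s}=\zeta(s)F(s),\qquad F(s):=(1-2^{-s})\prod_{p>2}\big(1+(p-1)^{-s}\big)\big(1-p^{-s}\big).
\]
The function $F$ is holomorphic for $\Re s>1/2$, and $F(1)=1/2$. The Wiener--Ikehara theorem gives $d_j\sim2j$, so that $d_1+\dots+d_j\sim j^2$.

Let $j$ be the largest index with $d_1+\dots+d_j\le n$. Then $j\sim\sqrt n$. A member of $\Z_n^1(D,1)$ has at most $j$ factors $\Phi_m$ with $\mu(m)=1$ and at most $j$ with $\mu(m)=-1$, so $n|s_n|\le j$. For equality, multiply $j$ polynomials $\Phi_m$ with $\mu(m)=1$ and degrees $d_1,\dots,d_j$. Then raise the degree to $n$ by using distinct factors from the list $z,\ z^2+1,\ z^4+1,\ z^8+1,\dots$, each of which has zeros with sum $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
For an irreducible $Q$ with zeros in $D$, let $d(Q)$ be its degree, $a(Q)=M(Q)$ its leading coefficient, and $t(Q)$ the sum of its zeros. Let $\cE$ consist of those $Q$ for which
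\[
a(Q)\ge2\qquad\text{and}\qquad|t(Q)|>4\sqrt{d(Q)\log a(Q)}.
\]
Suppose that $P_n\in\Z_n^1(D,M)$ has no factor in $\cE$. By Theorem \ref{monic}, its monic irreducible factors contribute at most $(1+o(1))\sqrt n$ to $n|s_n|$. By the Cauchy--Schwarz inequality, the other factors contribute at most $\sum_Q4\sqrt{d(Q)\log a(Q)}\le4\sqrt{n\log M}$. This is the required bound.

To count the members of $\cE$, let $X\ge1$ and $b=2^i\log2$ with $i\ge0$. Take $N\geq 1$ members such that $X/2<d(Q)\le X$, $b/2<\log a(Q)\le b$, and all $t(Q)$ have the same sign. The indicator function $\lambda$ of their zeros satisfies
\[
|\hat\lambda(1)|\ge2N\sqrt{Xb},\qquad\|\lambda\|_2^2=\|\lambda\|_1\le NX,\qquad h(\lambda)\le Nb.
\]
Use \eqref{en1} with $\rho=e^{-1/(10X)}>0.9$, keeping only the term $k=1$. This gives
\[
3.6\,N^2Xb\le NX\log(20X)+0.05\,N^2X+2N^2Xb.
\]
Since $b\ge\log2$, we conclude that $N\le\log(20X)/b$. Summing over $i$ and the two signs shows that $\cE$ has $O(\log2X)$ members with degree in $(X/2,X]$. A dyadic sum gives $O(\log^2X)$ members of degree at most $X$.

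It remains to locate the zeros of $Q\in\cE$. If one zero $x$ lies on $\T$, then $1/x=\bar x$ is also a zero. By irreducibility the zero set is then closed under inversion, so it lies on $\T$. Otherwise the zeros $x_1,\dots,x_d$ all lie in the open disk. With $a=a(Q)$, the classical Schur--Cohn resultant
\[
a^{2d}\prod_{i,j}(1-x_i\bar x_j)=a^{2d}\exp\left(-\sum_{k=1}^\infty\frac1k\Big|\sum_{i=1}^dx_i^k\Big|^2\right)
\]
of $Q(z)$ and $z^dQ(1/z)$ is then a positive integer. Hence $|t(Q)|^2\le2d\log a$, which contradicts $Q\in\cE$.
\end{proof}

\end{document}
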